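\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\hat P}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Proportional Budgets from Nearly Linear Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A city can afford at most $k$ of $m$ projects, and hears from a random sample of its residents. How large must the sample be for the outcome to be proportional for the whole city?

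We prove that $\tilde O(k\log m)$ ballots suffice for every monotone proportionality axiom that can always be satisfied and whose objections have short descriptions, when the quota is relaxed by any constant factor $1+\eps$. Costs and preferences may be arbitrary, and the theorem covers the approximate core. The bound is optimal up to logarithmic factors. The best previous bound was quadratic in $k$, even for justified representation (JR) in committee elections.

For share-based rules we also obtain the optimal dependence on $\eps$. With $\tilde O(k\eps^{-2}\log m)$ ballots we achieve full justified representation for arbitrary monotone utilities, and the guarantee of the Method of Equal Shares for additive utilities. Finally, we analyze existing committee rules run on a sample without modification. Proportional Approval Voting satisfies exact EJR+ with a nearly optimal $\tilde O(k^3\log m)$ ballots, whereas Equal Shares can fail JR with $\Omega(k^4)$. The single transferable vote satisfies proportionality for solid coalitions with $\tilde O(k^3)$ ballots, however many candidates there are.
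\end{abstract}

\section{Introduction}

Participatory budgets and citizens' panels make decisions for a population after consulting a small part of it. A proportional voting rule treats the participants fairly. We ask how many random participants are needed before this guarantee extends to everyone else.

\citet{kehne26} posed this question for approval-based elections with $k$ seats and $m$ candidates. He showed that $\tilde O(k^4\log m)$ ballots suffice for the axiom EJR+, that $\Omega(k^3)$ are necessary, and that $\tilde O(k^2\log m)$ suffice if the quota is relaxed by a constant factor. Besides the gap between the exponents, he left open participatory budgeting, ranked ballots, and the treatment of share-based rules such as the Method of Equal Shares (MES).

The obstacle in all of these settings is overfitting. The smallest groups with an entitlement make up about a $1/k$ share of the population. To \emph{check} a fixed outcome up to relative error $\eps$, about $k\eps^{-2}\log m$ ballots are enough. An outcome \emph{chosen} from the sample is one of about $m^k$ possibilities, and a union bound over them costs another factor of $k$. We show that MES really does lose this factor, and that the loss can nevertheless be avoided in great generality.

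\subsection{Our Contributions}

We work with projects of arbitrary costs, where $k$ bounds the ratio of the budget to the cheapest cost. The notation $\tilde O$ hides factors polylogarithmic in $k$, $1/\eps$, $\log m$, and $1/\delta$, where $\delta$ is the failure probability.

Our main result is that satisfiable axioms can be satisfied from few samples. Call an axiom \emph{monotone} if funding more projects never makes a voter join an objection.

\begin{theorem}[Informal statement of Theorem~\ref{thm:topup}]
Suppose a monotone axiom can be satisfied for all electorates and budgets, and each objection takes $O(\log m)$ bits per project to describe. Then it can be satisfied up to a factor $1+\eps$ in the quota from $\tilde O(k\eps^{-3}\log m)$ ballots.
\end{theorem}

The algorithm calls a rule for the axiom $\lceil\log_2 k\rceil$ times as a black box. Thus every existence theorem for an approximate core, on any domain of monotone preferences, yields a sampling theorem with essentially the same approximation factor. For constant $\eps$ the bound is nearly optimal (Theorem~\ref{thm:lower}).

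Second, we reach the optimal dependence on $\eps$ for rules in which voters buy projects from personal budgets.

\begin{theorem}[Informal statement of Theorem~\ref{thm:spend} and its corollaries]
With $\tilde O(k\eps^{-2}\log m)$ ballots one can satisfy, up to a factor $1+\eps$, full justified representation (FJR) for arbitrary monotone utilities. For additive utilities, a randomized version of MES does the same for EJR up to one project, in polynomial time.
\end{theorem}

With general costs some relaxation is unavoidable. In committee elections we may take $\eps=\Theta(1/k)$ and obtain exact FJR from $\tilde O(k^3\log m)$ ballots.

Third, we consider rules that are simply run on the ballots received, as happens under random turnout.

\begin{theorem}[Informal statement of Theorems~\ref{thm:pav}, \ref{thm:mes} and~\ref{thm:psc}]
Proportional Approval Voting (PAV) and its local-search variant satisfy exact EJR+ from $O(k^3\log k\log(m/\delta))$ ballots. MES can fail JR on $\Omega(k^4)$ ballots. The single transferable vote (STV) satisfies Hare proportionality for solid coalitions (PSC) from $O(k^3\log(k/\delta))$ ballots, for every $m$.
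\end{theorem}

The separation between PAV and MES gives a worst-case counterpart to a difference that \citet{kehne26} saw in experiments.

\subsection{Related Work}

\subsubsection*{Sampling in Social Choice}
The closest work is that of \citet{kehne26}. We use his model, and Theorem~\ref{thm:lower} adapts his hard instances. \citet{chen19} use uniform convergence to transfer proportionality in clustering from $O(k^3\eps^{-2}\log(m/\delta))$ samples. \citet{brustle25} study panel sizes for objectives that include the core of a divisible budget, and \citet{halpern23} study sampled voters who each see few candidates.

\subsubsection*{Proportional Budgets}
MES is due to \citet{peters20}. \citet{peters21} extended it to costs and additive utilities, and introduced FJR and the Greedy Cohesive Rule. \citet{jiang20} proved that an approximate core exists for all monotone preferences; see also \citet{song26}. \citet{becker26} recently proved that the exact core is nonempty in approval-based committee elections. Our reduction spends shrinking budgets on voters who have been left out, as does the rounding of \citet{jiang20}. Its use of fresh samples to correct earlier errors recalls boosting \citep{schapire90}.

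\subsubsection*{Stability and Generalization}
Section~\ref{sec:spend} adapts two known arguments. The stability proof follows the private set cover analysis of \citet{gupta10}; see \citet{kaplan21} and \citet{cohen23} for general threshold queries. The passage from stability to the population follows \citet{dwork15} and the monitor argument of \citet{bassily16}. We reprove both in the multiplicative form we need. \citet{kehne25} design stable committee rules and ask for a stable version of MES. Our analysis of PAV uses random subcommittees, in the spirit of the margin bounds of \citet{schapire98}.

\section{Preliminaries}

\subsection{Election Models}

There is a set $C$ of $m\ge2$ projects and a budget of $1$. Project $a$ has cost $c(a)\ge1/k$, where $k\ge2$ is an integer. A set $W\subseteq C$ is \emph{affordable} if $c(W)=\sum_{a\in W}c(a)\le1$. In a \emph{committee election} all costs are $1/k$, and we choose exactly $k<m$ projects, also called candidates.

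Voters have types in a set $\cV$. Typically a type $v$ is a utility function $u_v:2^C\to\mathbb R$ that is monotone under inclusion. An approval ballot $A_v\subseteq C$ corresponds to $u_v(W)=|A_v\cap W|$. The population is an unknown distribution $P$ on $\cV$. All measures on $\cV$ are nonnegative and finitely supported. We write $\nu(f)=\sum_v\nu(v)f(v)$, and $|\nu|$ for the total mass of $\nu$.

\subsection{Sample Complexity}

A \emph{panel} of size $t$ consists of $t$ independent draws from $P$, and $\hP$ is its empirical distribution. An algorithm satisfies an axiom from $t$ ballots if, for every $P$, it returns with probability at least $1-\delta$ an affordable set that satisfies the axiom for $P$. An unaffordable output is replaced by $\emptyset$. Throughout, $\eps,\delta\in(0,1]$. We use the Chernoff bounds in the following standard form.

\begin{fact}\label{fact}
Fix $f:\cV\to[0,1]$, $\lambda\in(0,1]$ and $x>0$. For a panel of size $t$, each of the following holds with probability at least $1-e^{-x}$:
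\[
\textup{(a)}\quad \hP(f)\le(1+\lambda)P(f)+\frac{x}{\lambda t},
\qquad\qquad
\textup{(b)}\quad P(f)\le(1+\lambda)\hP(f)+\frac{2x}{\lambda t}.
\]
\end{fact}

\subsection{Proportionality Axioms}

\begin{definition}[Monotone axiom]
A \emph{monotone axiom} consists of finitely many \emph{claims}. A claim $q$ has a price $p(q)\ge1/k$ and, for each $W\subseteq C$, a set $S_q(W)\subseteq\cV$ of supporters, where $S_q(W')\subseteq S_q(W)$ whenever $W\subseteq W'$. A set $W$ is \emph{$\theta$-proportional} for a measure $\nu$ if
\[
\nu(S_q(W))\le\theta\,p(q)\qquad\text{for all claims }q.
\]
A \emph{rule} for the axiom maps each measure $\nu$ to a set $F(\nu)$ that costs at most $|\nu|$ and is $1$-proportional for $\nu$. The axiom is \emph{satisfiable} if it has a rule.
\end{definition}

Here $\nu$ represents the electorate $\nu/|\nu|$ with budget $|\nu|$, so the mass of a group is its share of the money. The axiom has \emph{description length} $d$ if $d\ge\ln(3m)$ and the first inequality below holds. The second then follows from $(1+e^{-d})^m\le e^{1/3}$.
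\begin{equation}\label{eq:kraft}
\sum_q e^{-dk\,p(q)}\le\frac12,\qquad\qquad\sum_{W\subseteq C}e^{-dk\,c(W)}\le2.
\end{equation}

Two examples have description length $\ln(3m)$. In \emph{justified representation} (JR) \citep{aziz17}, a claim is a project $a$, its price is $c(a)$, and its supporters approve $a$ and nothing in $W$. In the \emph{$\alpha$-core}, for $\alpha\ge1$, a claim is a nonempty $T\subseteq C$, its price is $\alpha c(T)$, and its supporters have $u_v(T)>u_v(W)$. We write $\theta$-JR for $\theta$-proportionality under JR.

The next two axioms have real parameters, which we will handle directly. For approval ballots each implies $\theta$-JR.

\begin{definition}[\citealp{peters21}]\label{def:fjr}
A set $W$ satisfies \emph{$\theta$-FJR} if $P[u_v(W)<\beta\le u_v(T)]\le\theta c(T)$ for all nonempty $T$ and all $\beta\in\mathbb R$.

For additive utilities, $W$ satisfies \emph{$\theta$-EJR up to one project} if, for all nonempty $T$ and all $\alpha:T\to\mathbb R_{\ge0}$ with sum $\alpha(T)$, the voters satisfying the following conditions have mass at most $\theta c(T)$: $u_v(W)<\alpha(T)$, and for every $a\in T$ both $u_v(a)\ge\alpha(a)$ and $u_v(W\cup\{a\})\le\alpha(T)$.
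\end{definition}

The \emph{exact} axioms require strict inequality at $\theta=1$. Likewise, a committee $W$ satisfies exact \emph{EJR+} \citep{brill23} if $P[a\in A_v,\ |A_v\cap W|<\ell]<\ell/k$ for all $a\notin W$ and $\ell\in[k]$.

\section{Warmup: Trusting a Single Panel}

A union bound transfers any monotone axiom from a large enough panel.

\begin{observation}\label{obs:union}
Let $t\ge8k\eps^{-2}(2dk+\ln(1/\delta))$. With probability at least $1-\delta$, every affordable set that is $1$-proportional for $\hP$ is $(1+\eps)$-proportional for $P$.
\end{observation}
\begin{proof}
Apply Fact~\ref{fact}(b) to each $S_q(W)$, with $\lambda=\eps/2$ and $x=dk(p(q)+c(W))+\ln(1/\delta)$. By \eqref{eq:kraft} the failure probabilities sum to at most $\delta$. Since $p(q)\ge1/k$ and $c(W)\le1$, the additive error is at most $\eps p(q)/2$.
\end{proof}

Theorem~\ref{thm:mes} will show that MES needs the full $k^2/\eps^2$. A better general bound must therefore do more than run a rule once.

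\section{Sample-Efficient Algorithms}

\subsection{A Reduction for Every Satisfiable Axiom}

An outcome fitted to a small panel may treat some groups very badly. Its description is short, however, and we will see that this limits the total mass of voters it can wrong. A fresh panel exposes those voters, and we run the rule again for them on a small budget. This second purchase has a shorter description, so it overfits less. After logarithmically many rounds no violation remains.

\begin{algorithm}[h]
\caption{\textsc{Top-Up}}\label{alg:topup}
\KwIn{a monotone axiom of description length $d$, a rule $F$ for it, $\eps$, $\delta$}
$J\gets\lceil\log_2k\rceil$,\quad $\gamma\gets\eps/(6J)$,\quad $D\gets k(d+\ln(6J/\delta))$,\quad $n\gets\lceil100D/(\gamma^2\eps)\rceil$\;
Draw independent panels $\hP_1,\dots,\hP_J$ of size $n$, and put $\theta_j\gets1+\eps/2+3(j-1)\gamma$\;
$X_1\gets F(\hP_1/\theta_1)$,\quad $W_1\gets X_1$\;
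\For{$j=1,\dots,J-1$}{
Find $0\le\nu\le\hP_{j+1}$ of least mass such that $W_j$ is $(\theta_j+2\gamma)$-proportional for $\hP_{j+1}-\nu$\label{line:lp}\;
$X_{j+1}\gets F(\nu/\gamma)$,\quad $W_{j+1}\gets W_j\cup X_{j+1}$\;
}
\Return $W_J$
\end{algorithm}

Line~\ref{line:lp} is a linear program with one constraint per claim. It is feasible, since we may take $\nu=\hP_{j+1}$.

\begin{theorem}\label{thm:topup}
For every satisfiable monotone axiom, \textsc{Top-Up} returns with probability at least $1-\delta$ an affordable set that is $(1+\eps)$-proportional for $P$. It uses $O\bigl(\eps^{-3}k\log^3k\cdot(d+\log(k/\delta))\bigr)$ ballots.
\end{theorem}

Put $\delta_0=\delta/(3J)$. Because $kp(q)\ge1$, \eqref{eq:kraft} gives
\begin{equation}\label{eq:kraftD}
\sum_qe^{-Dp(q)}\le\delta_0/4,\qquad\qquad\sum_{X\subseteq C}e^{-Dc(X)}\le2.
\end{equation}
The following lemma bounds the mass of the wronged voters by the cost of the part of the outcome that depends on the panel. The function $r$ specifies what fraction of each voter is set aside.

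\begin{lemma}[Small residue]\label{lem:residue}
Fix $W_0\subseteq C$ and $1\le\theta\le2-\gamma$. With probability at least $1-\delta_0$ over a panel of size $n$, the following holds for every $X\subseteq C$ such that $W_0\cup X$ is $\theta$-proportional for $\hP$. There is an $r:\cV\to[0,1]$ such that
\[
W_0\cup X\text{ is $(\theta+\gamma)$-proportional for }(1-r)P,
\qquad\text{and}\qquad P(r)\le\gamma\eps\,c(X)/20.
\]
If $c(X)<24/k$, then we may take $r=0$.
\end{lemma}

\begin{proof}
Given $X$ and a finite sequence of claims $q_1,\dots,q_s$, with repetitions allowed, define
\[
\Sigma=\sum_ip(q_i),\qquad\psi=\frac\gamma2\sum_i\one_{S_{q_i}(W_0\cup X)},\qquad r=1-e^{-\psi}.
\]
We have $\E\,e^{-n\hP(\psi)}=(1-P(r))^n\le e^{-nP(r)}$. By Markov's inequality,
\begin{equation}\label{eq:moment}
P(r)\le\hP(\psi)+\frac Dn\bigl(\Sigma+c(X)\bigr)
\end{equation}
fails with probability at most $e^{-D(\Sigma+c(X))}$. It always holds for the empty sequence. By \eqref{eq:kraftD}, the sum of the failure probabilities over all $X$ and all nonempty sequences is at most $2\sum_{s\ge1}(\delta_0/4)^s\le\delta_0$. Assume that \eqref{eq:moment} holds for all of them.

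Let $W=W_0\cup X$ be $\theta$-proportional for $\hP$. Start from the empty sequence, and append a claim $q$ whenever $P(e^{-\psi}\one_{S_q(W)})>(\theta+\gamma)p(q)$. Doing so increases $P(r)$ by
\[
(1-e^{-\gamma/2})\,P(e^{-\psi}\one_{S_q(W)})
\ \ge\ \frac\gamma2\Bigl(1-\frac\gamma4\Bigr)(\theta+\gamma)p(q)
\ \ge\ \frac\gamma2\Bigl(\theta+\frac\gamma2\Bigr)p(q).
\]
Since $P(r)\le1$, the construction stops. At that point $W$ is $(\theta+\gamma)$-proportional for $(1-r)P$, and $P(r)\ge\frac\gamma2(\theta+\frac\gamma2)\Sigma$. On the other hand, proportionality for the panel gives $\hP(\psi)\le\frac\gamma2\theta\Sigma$. Substituting both bounds into \eqref{eq:moment},
\[
\frac{\gamma^2}{4}\Sigma\le\frac{\gamma^2\eps}{100}\bigl(\Sigma+c(X)\bigr),
\qquad\text{and hence}\qquad\Sigma\le\frac{\eps\,c(X)}{24}.
\]
Applying \eqref{eq:moment} again yields $P(r)\le\gamma\Sigma+\gamma^2\eps\,c(X)/96\le\gamma\eps\,c(X)/20$, as $\gamma\le1/6$. If $c(X)<24/k$, then $\Sigma<1/k$. Every claim has price at least $1/k$, so the sequence is empty and $r=0$.
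\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topup}]
The algorithm uses $Jn$ ballots, which is within the stated bound. Note that $\theta_j+2\gamma\le1+\eps\le2$ for all $j\le J$.

We first observe that $W_j$ is always $\theta_j$-proportional for $\hP_j$. For $j=1$ this is the guarantee of $F$. In later rounds monotonicity gives
\[
\hP_{j+1}(S_q(W_{j+1}))\le(\hP_{j+1}-\nu)(S_q(W_j))+\nu(S_q(X_{j+1}))\le(\theta_j+2\gamma)p(q)+\gamma p(q).
\]
The set $W_{j-1}$, with $W_0=\emptyset$, is independent of $\hP_j$. So except with probability $\delta_0$, Lemma~\ref{lem:residue} provides a function $r_j$ for $W_j=W_{j-1}\cup X_j$.

For $j<J$, condition on the first $j$ panels. This fixes $W_j$ and $r_j$. Apply Fact~\ref{fact}(a) to each $(1-r_j)\one_{S_q(W_j)}$, with $\lambda=\gamma/4$ and $x=Dp(q)$. Except with probability $\delta_0$, every claim satisfies
\[
\hP_{j+1}\bigl((1-r_j)\one_{S_q(W_j)}\bigr)\le\Bigl(\theta_j+\gamma+\frac\gamma2+\frac\gamma{25}\Bigr)p(q).
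\]
Thus $r_j\hP_{j+1}$ is feasible in line~\ref{line:lp}. If $r_j=0$, its mass is zero. Otherwise $c(X_j)\ge1/k$, so $\ln(1/\delta_0)\le Dc(X_j)$. Fact~\ref{fact}(a) with $\lambda=1$ then shows that, except with probability $\delta_0$,
\[
\hP_{j+1}(r_j)\le2P(r_j)+Dc(X_j)/n\le\gamma\eps\,c(X_j)/8.
\]
In both cases $c(X_{j+1})\le|\nu|/\gamma\le\frac\eps8c(X_j)$.

All of these events hold together with probability at least $1-3J\delta_0=1-\delta$. Since $c(X_1)\le1/\theta_1\le1-\eps/3$, the total cost is then at most $1-\eps/3+\eps/7\le1$. Moreover $c(X_J)\le2^{1-J}\le2/k$, so $r_J=0$. Hence $W_J$ is $(\theta_J+\gamma)$-proportional for $P$ itself.
\end{proof}

\begin{corollary}[The core]
Suppose that, on some domain of monotone utilities, the $\alpha$-core is nonempty for all finite electorates and all budgets. Then $\tilde O(k\eps^{-3}\log m)$ ballots suffice to find a set in the $(1+\eps)\alpha$-core of $P$. In particular, $\tilde O(k\log m)$ ballots suffice for the $33$-core with arbitrary costs and arbitrary monotone utilities.
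\end{corollary}
\begin{proof}
Existence extends to rational voter weights by cloning. It extends to real weights by taking limits, since there are finitely many outcomes and our inequalities are weak. So the axiom is satisfiable. For the last statement, \citet{jiang20} prove that for all monotone preferences, costs and budgets $B$, some $W$ of cost at most $B$ has no $T$ that is strictly preferred to it by more than a $32c(T)/B$ fraction of voters.
\end{proof}

\subsection{Share-Based Rules at the Optimal Rate}\label{sec:spend}

Many rules give every voter one unit of money and make a sequence of purchases. For these we can save a factor of $1/\eps$, which matters when $\eps\approx1/k$.

\begin{definition}[Spending process]
A \emph{spending process} makes finitely many \emph{offers} in sequence, each of which is accepted or rejected. Offer $j$ has a fixed price $p_j\ge1/k$ and a payment function $w_j:\cV\to[0,1]$ determined by the earlier decisions. For every sequence of decisions and every $v\in\cV$, the payments $w_j(v)$ of the accepted offers sum to at most $1$. The process has description length $d\ge0$ if $\sum_je^{-dkp_j}\le1$.
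\end{definition}

Ideally we would accept exactly when $P(w_j)\ge p_j$. We instead decide every offer from one panel, using a soft threshold. Let $\sigma(x)=1/(1+e^{-x})$.

\begin{algorithm}[h]
\caption{\textsc{Soft-Spend}}
\KwIn{a spending process of description length $d$, a panel $\hP$ of size $t$, $\eps$, $\delta$}
$L\gets\ln(7t/\delta)$,\quad $\xi\gets\eps/3$,\quad $\eta\gets\eps/(27L)$\;
\For{each offer $j$ in turn}{
$N_j\gets t\hP(w_j)$,\quad $\Delta_j\gets(dkp_j+L)/\eta$,\quad $\tau_j\gets e^\xi tp_j+1+\Delta_j$\;
Accept with probability $\sigma(\eta(N_j-\tau_j))$\;
}
\end{algorithm}

\begin{theorem}\label{thm:spend}
Suppose $t\ge81k\eps^{-2}L(d+L)$. With probability at least $1-\delta$, every offer accepted by \textsc{Soft-Spend} has $P(w_j)\ge p_j$, and every rejected offer has $P(w_j)\le(1+2\eps)p_j$. In that event the accepted prices sum to at most $1$.
\end{theorem}

A voter influences a decision only when the offer has a real chance of being accepted, and accepted offers use up her money. Her total influence is therefore small. Write $h$ for the sequence of decisions, and $\pi_S$ for its law on a fixed panel $S$.

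\begin{lemma}[Stability]\label{lem:stable}
If $S$ and $S'$ differ in one ballot, then $\E_{\pi_S}f(h)\le e^\xi\,\E_{\pi_{S'}}f(h)+e^{-L}$ for every $[0,1]$-valued $f$.
\end{lemma}
\begin{proof}
Let $S'$ replace $v$ by $v'$. Along a fixed $h$, let $s_j$ be the probability of accepting offer $j$ on $S$, and put $H=\sum_js_jw_j(v')$. Passing to $S'$ lowers $N_j$ by at most $w_j(v)$ and raises it by at most $w_j(v')$. For $y\in[0,1]$,
\[
\sigma(x-y)\ge e^{-y}\sigma(x),\qquad
1-\sigma(x+y)=\frac{1-\sigma(x)}{1+\sigma(x)(e^y-1)}\ge e^{-2y\sigma(x)}(1-\sigma(x)).
\]
Apply the first bound to acceptances and the second to rejections. Since $v$ pays at most $1$, we obtain $\pi_{S'}(h)\ge e^{-\eta(1+2H)}\pi_S(h)$.

Now draw $h$ from $\pi_S$, and let $I_j$ indicate that offer $j$ is accepted. Given the past, $e^{-I_jw_j(v')}$ has mean $1-s_j(1-e^{-w_j(v')})\le e^{-s_jw_j(v')/2}$. Thus $\E\exp(H/2-\sum_jI_jw_j(v'))\le1$. Since $v'$ also pays at most $1$, we get $\E e^{H/2}\le e$, and so $\Pr[H>2L+2]\le e^{-L}$. Outside this event, $\eta(1+2H)\le9\eta L=\xi$.
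\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spend}]
Let $g_h:\cV\to[0,1]$ be any function determined by $h$. Replace the $i$th panelist $v_i$ by a fresh draw. The resulting decisions have the same law as before and are independent of $v_i$. Apply Lemma~\ref{lem:stable} in both directions to $f(h)=g_h(v_i)$, take expectations, and sum over $i$. This gives
\begin{equation}\label{eq:transfer}
\E\bigl[t\hP(g_h)-e^\xi tP(g_h)\bigr]\le te^{-L},\qquad
\E\bigl[tP(g_h)-e^\xi t\hP(g_h)\bigr]\le te^{-L}.
\end{equation}

Call the run \emph{accurate} if $N_j\ge\tau_j-\Delta_j$ at every acceptance and $N_j\le\tau_j+\Delta_j$ at every rejection. It is inaccurate with probability at most $\sum_je^{-\eta\Delta_j}\le e^{-L}$.

Let $g_h$ be the payment function of the first accepted offer with $P(w_j)<p_j$, and let $g_h=0$ if there is none. The first bracket in \eqref{eq:transfer} is $0$ if there is no such offer. It is at least $1$ if there is one and the run is accurate, and it is always at least $-2t$. So the probability of an accurate run with such an offer is at most $3te^{-L}$.

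Next let $g_h$ be the payment function of the first rejected offer with $tP(w_j)>e^\xi(\tau_j+\Delta_j)+1$. The same argument, with the second bracket, gives the same bound. The total failure probability is at most $(6t+1)e^{-L}\le\delta$. Outside these events every rejected offer satisfies
\[
P(w_j)\le e^{2\xi}p_j+\frac{e^\xi(1+2\Delta_j)+1}{t}\le(1+\eps)p_j+\frac{3\Delta_j}t\le(1+2\eps)p_j.
\]
Here we used $e^\xi\le1.4$, $\Delta_j\ge27$, and $kp_j\ge1$. Finally, the accepted prices sum to at most the mean total payment of a voter, which is at most $1$.
\end{proof}

We first apply this to the Greedy Cohesive Rule of \citet{peters21}.

\begin{corollary}[FJR]
For arbitrary costs and monotone utilities, $\tilde O(k\eps^{-2}\log m)$ ballots suffice for $(1+\eps)$-FJR. In committee elections, $\tilde O(k^3\log m)$ ballots suffice for exact FJR.
\end{corollary}
\begin{proof}
Choose $t$ to satisfy the hypothesis of Theorem~\ref{thm:spend} with $d=\ln(2mt)$, and draw a pilot panel of size $t$. For each nonempty $T$ and each of the $t$ pilot values $\beta$ of $u_v(T)$, create an offer of price $c(T)$. Make these offers in order of decreasing $\beta$. A voter pays $1$ if $u_v(T)\ge\beta$ and she has not paid before, and otherwise pays nothing. This process has description length $d$, since $t\sum_{T\ne\emptyset}e^{-d|T|}\le t(e^{1/(2t)}-1)\le1$. Run \textsc{Soft-Spend} on a second panel, and let $W$ be the union of the accepted sets. In the event of Theorem~\ref{thm:spend}, $W$ is affordable.

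Consider an offer $(T,\beta')$ and a voter with $u_v(W)<\beta'\le u_v(T)$. By monotonicity she paid for no earlier offer, and this offer was rejected. Such voters therefore have mass at most $(1+2\eps)c(T)$.

For general $\beta$, let $\beta'$ be the least pilot value of $u_v(T)$ that is at least $\beta$, or $\infty$ if there is none. It remains to bound $P[\beta\le u_v(T)<\beta']$, the mass of an interval containing no pilot value. Write $u_v(T)$ as a nondecreasing function of a uniform variable on $[0,1]$, and divide $[0,1]$ into cells of length $\lambda=\eps c(T)$. The preimage of an interval of mass greater than $2\lambda$ contains a whole cell. The pilot misses some whole cell with probability at most $\lambda^{-1}e^{-\lambda t}\le te^{-d|T|-L}$, and these bounds sum to at most $\delta$. Thus $W$ satisfies $(1+4\eps)$-FJR with probability at least $1-2\delta$. Rescale $\eps$ and $\delta$.

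For committees, run the algorithm with all costs set to $2/(2k+1)$ and with $\eps=1/(10k)$. At most $k$ candidates are bought, and $(1+4\eps)\cdot2/(2k+1)<1/k$. Fill any remaining seats arbitrarily.
\end{proof}

For MES, let utilities be additive with each $u_v(a)\in\{0\}\cup[1,U]$, where $U\ge3$. Use the \emph{rates} $\rho=(1+\eps)^{-i}$ for $0\le i\le I=\lceil\log_{1+\eps}(kU)\rceil$, in increasing order. At each rate, offer each project $a$ at price $c(a)$. A voter with remaining balance $b_v$, initially $1$, pays $\min(b_v,\rho u_v(a))$; payments are zero if $a$ has already been bought. This process has description length $\ln(m(I+1))$. Deciding its offers by \textsc{Soft-Spend} gives a polynomial-time rule, which is differentially private by Lemma~\ref{lem:stable}.

\begin{corollary}[Equal Shares]
With $\tilde O(k\eps^{-2}\log(m\log U))$ ballots, this rule satisfies $(1+5\eps)$-EJR up to one project.
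\end{corollary}
\begin{proof}
We follow \citet{peters21}, working in the event of Theorem~\ref{thm:spend}. Suppose the voters described in Definition~\ref{def:fjr} form a set $S$ of mass $s>(1+\eps)(1+2\eps)c(T)$. Discard the projects with $\alpha(a)=0$, and raise any $\alpha(a)\in(0,1)$ to $1$. The voters in $S$ still meet the conditions, and now $\alpha(a)\in[1,U]$.

Let $\rho_a$ be the least rate with $s\rho_a\alpha(a)>(1+2\eps)c(a)$. The largest rate has this property and the smallest does not. Hence $s\rho_a\alpha(a)\le(1+\eps)(1+2\eps)c(a)$, and so $\sum_{a\in T}\rho_a\alpha(a)<1$.

Since $T\not\subseteq W$, some $a\in T$ is still unbought after its offer at rate $\rho_a$. Choose such a project $a^*$ with the least rate $\rho^*=\rho_{a^*}$. That offer was rejected, so some $v\in S$ then had $b_v<\rho^*\alpha(a^*)$. Let $W'$ be the set bought by that time. It contains $T'=\{a\in T:\rho_a<\rho^*\}$, and each $a\in T'$ was bought at rate at most $\rho_a$. Put $R=\sum_{a\in T'}(\rho^*-\rho_a)\alpha(a)$. Voter $v$ had spent at most $\rho^*u_v(W')-R$, and therefore
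\[
\rho^*\bigl(u_v(W')+\alpha(a^*)\bigr)-R\ >\ 1\ >\ \sum_{a\in T}\rho_a\alpha(a)\ \ge\ \rho^*\alpha(T)-R.
\]
As $a^*\notin W'$, this gives $u_v(W\cup\{a^*\})>\alpha(T)$, a contradiction.
\end{proof}

\subsection{PAV Needs No Adaptation}

The PAV score of a committee $W$ on a panel is the panel average of $1+\frac12+\dots+\frac1{|A_v\cap W|}$. Call $W$ \emph{locally optimal} if no swap of one candidate raises this score by more than $1/(4k(k+1))$. Local search finds such a committee after $O(k^2\log k)$ swaps.

\begin{theorem}\label{thm:pav}
Let $\Lambda=\ln(4m^3/\delta)$ and $t\ge16k^2(k+1)(\log_2k+3)\Lambda$. With probability at least $1-\delta$, every committee that is locally optimal for the panel satisfies exact EJR+ for $P$.
\end{theorem}

We count the unsatisfied supporters of a candidate by subtracting the satisfied ones. A voter who approves many winners is satisfied by a short random prefix of the committee, so such voters are easy to count. Voters who approve few winners are harder to count, but PAV gives them more weight, and this pays for the error.

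\begin{proof}
Fix a locally optimal $W$, a candidate $a\notin W$, and $\ell\in[k]$. Let $N_a$ be the set of ballots approving $a$. We start from the swap argument of \citet{aziz18}. The losses in score from deleting the individual members of $W\cup\{a\}$ sum to at most $1$, so one of them is at most $1/(k+1)$. Local optimality therefore bounds the gain from adding $a$:
\[
G:=\hP\Bigl(\frac{\one_{N_a}}{u_v(W)+1}\Bigr)\le\frac{1+\lambda}{k+1},\qquad\text{where }\lambda=\frac1{4k}.
\]

Given an ordering of $W$, let $Z(v)$ be the position of the $\ell$th member approved by $v$, and let $Z(v)=k+1$ if $u_v(W)<\ell$. Under a uniformly random ordering, $\E Z(v)\le\ell(k+1)/(u_v(W)+1)$, with equality when $u_v(W)\ge\ell$. We may thus fix an ordering with
\[
\hP\bigl(\one_{N_a}Z/(k+1)\bigr)\le\ell G.
\]
Partition $N_a$ into $Y=N_a\cap\{Z=k+1\}$ and the sets $B_i=N_a\cap\{2^i\le Z\le\min(2^{i+1}-1,k)\}$, for $0\le i\le\log_2k$. We must bound $P(Y)$.

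The set $B_i$ is determined by $a$, $\ell$, and a prefix of length less than $2^{i+1}$. Over all committees and orderings there are at most $m^{3\cdot2^i}$ possibilities for it. Apply Fact~\ref{fact}(a) to each of them with parameters $2^i\lambda$ and $2^i\Lambda$, and apply Fact~\ref{fact}(b) to each $N_a$ with parameters $\lambda$ and $\Lambda$. The total failure probability is at most $\delta/4+\sum_i(\delta/4)^{2^i}\le\delta$. Otherwise we have, for all choices at once,
\[
P(N_a)\le(1+\lambda)\hP(N_a)+\frac{8k\Lambda}t,\qquad
P(B_i)\ge(1-2^i\lambda)\hP(B_i)-\frac{4k\Lambda}t.
\]
Subtracting, and using the bound on $t$,
\[
P(Y)\le(1+\lambda)\hP(Y)+\sum_i(1+2^i)\lambda\,\hP(B_i)+\frac{\lambda}{k+1}.
\]
On $B_i$ we have $(1+2^i)\lambda\le2^i/(2k)\le Z/(k+1)$. Hence
\[
P(Y)\le(1+\lambda)\ell G+\frac\lambda{k+1}\le\frac{\ell}{k+1}\bigl((1+\lambda)^2+\lambda\bigr)<\frac{\ell(1+4\lambda)}{k+1}=\frac\ell k.\qedhere
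\]
\end{proof}

\section{Lower Bounds}

\subsection{Bounds for All Rules}

The following bounds hold already for JR. They adapt constructions of \citet{kehne26} to costs, to relaxed quotas, and to small $\delta$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] For $k\ge10$ and general costs, $(1+\eps)$-JR requires $\frac{k}{32\eps^2}\ln\frac1{k^2\delta}$ ballots.
\item[(ii)] In committee elections, exact JR requires $k^3\ln\frac1{(k+1)^2\delta}$ ballots.
\item[(iii)] For $\theta\ge1$, $k\ge4\theta$, $\delta\le1/2$, and infinitely many $m$, $\theta$-JR requires $\Omega\bigl(\frac{k\log m}{\theta\log k}\bigr)$ ballots.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i), take $k$ projects of cost $(1+\eps)/k$, and put $p_0=1/k$ and $p_1=(1+4\eps)/k$. In (ii), take $k+1$ candidates, and put $p_0=1/(k+1)$ and $p_1=1/k$. Each voter approves one project. Under the uniform population $P_0$, the algorithm omits some project $a$ with probability at least $p_0$. Let $P_1$ give $a$ support $p_1$ and divide the rest evenly. Under $P_1$, omitting $a$ is a failure. By Cauchy--Schwarz,
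\[
p_0^2\le\delta\Bigl(\sum_v\frac{P_0(v)^2}{P_1(v)}\Bigr)^t\le\delta\exp\Bigl(\frac{t(p_1-p_0)^2}{p_1(1-p_1)}\Bigr).
\]
The exponent is at most $32\eps^2t/k$ in (i), and at most $t/k^3$ in (ii).

For (iii), take $10kr$ voter types, and for each $r$-set of types a candidate approved by exactly those types. Then $\ln m\le r\ln(10ek)$. Let $s=\lfloor k/(2\theta)\rfloor\ge2$, and let $P$ be uniform on a random set of $sr$ types. Suppose $t\le sr/4$. A committee covers at most $kr$ types, so given the panel, each unseen type of the population is covered with probability at most $1/9$. With probability at least $2/3$, at most a third of these types are covered. Then at least $sr/2\ge r$ types are uncovered. Any $r$ of them approve a common candidate and have mass $1/s>\theta/k$.
\end{proof}

\subsection{Equal Shares Loses a Factor of \texorpdfstring{$k$}{k}}

We recall MES for committees. Measure groups in \emph{quotas}, that is, by $k\hP$. Each voter starts with balance $b=1$. A candidate $a$ is affordable at rate $\rho$ if $k\hP(\one_{N_a}\min(b_v,\rho))\ge1$. MES repeatedly buys the candidate affordable at the least rate and charges these payments, breaking ties by a fixed order. There are three standard ways to fill the remaining seats: by approval score; by letting all balances grow at a common speed and buying candidates as they become affordable (Phragm\'en); or by raising the initial balance $b$ until MES buys $k$ candidates.

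\begin{theorem}\label{thm:mes}
Let $k=6h$ for an integer $h$, and let $1/h\le\eps\le1/100$. There is a committee election with $m\le2k$ in which the following holds with probability $1-O(1/k)$. On a panel of size $t=\lfloor kh/(100\eps)^2\rfloor$, MES with any of the three completions leaves unrepresented a group of mass $(1+\eps)/k$ that approves a common candidate.
\end{theorem}

Here $t=\Theta(k^2/\eps^2)$. Taking $\eps=1/h$ gives a violation of exact JR on $\Theta(k^4)$ ballots.

\begin{proof}
The population consists of $h$ \emph{blocs} of $3+\eps$ quotas each, two \emph{wings} per bloc of $(1+\eps)/h$ quotas each, and a \emph{party} with the remaining $3h-\eps h-2-2\eps$ quotas. Each wing has three candidates, approved by that wing and its bloc, and consecutive in the tie-breaking order. The party alone approves $3h$ further candidates. A last candidate $a^*$ is approved by exactly the wings. In each bloc, call the wing with more sampled voters \emph{heavy} and the other \emph{light}, resolving ties by the order of their candidates.

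We first describe a typical panel. Each ballot weighs $k/t=\Theta(\eps^2/h)$ quotas. By Chernoff and union bounds, the following hold with probability $1-O(h)e^{-\Omega(h)}$. Each bloc has sampled mass in $[3,3+2\eps]$. Each wing has mass at most $4\eps$, and all wings together have less than $3$. The party has mass in $[3h(1-2\eps),3h]$.

We claim that the light wings together have sampled mass at most $1-18\eps$, with probability $1-O(1/h)$. Let $\mu=(1+\eps)t/(kh)\ge1$ be the expected count of a wing, and let $Z$ be the difference between the two counts in one bloc. Then $\E Z^2=2\mu$ and $\E Z^4\le2\mu+3(2\mu)^2\le4(2\mu)^2$. H\"older's inequality gives $\E|Z|\ge\sqrt{2\mu}/2$, so the smaller count has mean at most $\mu-\sqrt\mu/3$. The total light mass thus has mean at most
\[
(1+\eps)\Bigl(1-\frac1{3\sqrt\mu}\Bigr)\le1-32\eps.
\]
Resampling one ballot changes the total light count by at most one, and only if the old or the new ballot lies in a wing. By the Efron--Stein inequality this count has variance at most $3t/k$. The light mass therefore has variance at most $3k/t=O(\eps^2/h)$, and the claim follows from Chebyshev's inequality.

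Now run MES on such a panel with any $b\in[1,1+3\eps]$. A bloc and its heavy wing have joint mass $M\in[3,3+6\eps]$, so they can buy all three heavy candidates at rate $1/M\le1/3$. These purchases precede any purchase of that bloc's light candidates. They also precede any purchase of $a^*$, which needs a rate above $1/3$. Afterwards each buyer has at most $b-3/M\le5\eps$ left. The supporters of a light candidate then hold at most $5\eps(3+2\eps)+4\eps(1+3\eps)<1$. Once all heavy candidates are bought, the supporters of $a^*$ hold at most
\[
(1+3\eps)(1-18\eps)+3\cdot5\eps<1.
\]
So neither $a^*$ nor any light candidate is bought.

Meanwhile, a balance of $1+3\eps$ lets the party buy all of its $3h$ candidates. Raising $b$, or letting balances grow, therefore fills the committee while the bounds above still hold. Completion by approval score also chooses the party's candidates. In every case the committee consists of the heavy candidates and the party's candidates. The light wings approve no winner, all approve $a^*$, and make up $1+\eps$ quotas of the population.
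\end{proof}

\section{Implications for Ranked Ballots}

Now let ballots be strict rankings, and let $N_T$ be the set of rankings whose top $|T|$ candidates are $T$. A committee $W$ satisfies \emph{PSC with quota $q$} \citep{dummett84} if $|W\cap T|\ge\min(\ell,|T|)$ whenever $\ell\in[k]$ and $N_T$ has mass at least $\ell q$. Hare PSC has $q=1/k$. On $t$ ballots, STV with the Droop quota satisfies PSC with $q=\frac1{k+1}+\frac1t$ \citep{tideman95}.

For approval ballots a dependence on $m$ is necessary, by Theorem~\ref{thm:lower}(iii). For PSC it disappears, because a few constraints determined by $P$ imply all the others.

\begin{theorem}\label{thm:psc}
Let $t>10k^2(k+1)\ln(k^2/\delta)$. With probability at least $1-\delta$, every committee that satisfies PSC with quota $\frac1{k+1}+\frac1t$ for the panel satisfies Hare PSC for $P$. For $\delta\le(k+1)^{-3}$, the sample complexity of Hare PSC is $\Theta(k^3\log(1/\delta))$ for every $m>k$.
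\end{theorem}
\begin{proof}
For $\ell\in[k]$, let $\mathcal T_\ell$ consist of the inclusion-minimal sets $T$ with $|T|\ge\ell$ and $P(N_T)\ge\ell/k$. Two prefixes of one ranking are nested, so the sets $N_T$ for $T\in\mathcal T_\ell$ are disjoint. Hence $|\mathcal T_\ell|\le k/\ell$, and there are at most $k^2$ such sets in all.

Apply Fact~\ref{fact}(b) to each of them, with $\lambda=1/(2k)$ and $x=\ln(k^2/\delta)$. If some $T\in\mathcal T_\ell$ had $\hP(N_T)<\ell(\frac1{k+1}+\frac1t)$, we would obtain the contradiction
\[
P(N_T)\le\frac\ell{k+1}\Bigl(1+\frac1{2k}\Bigr)+\frac{5k\ell x}t<\frac\ell k.
\]
So the committee contains $\ell$ members of each $T\in\mathcal T_\ell$. Any nonempty $T$ with $P(N_T)\ge\ell/k$ contains a member of $\mathcal T_{\min(\ell,|T|)}$, and Hare PSC follows.

For the lower bound, replace each ballot $\{a\}$ in the proof of Theorem~\ref{thm:lower}(ii) by a fixed ranking with $a$ first.
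\end{proof}

\section{Conclusion}

At constant accuracy, finding a proportional budget takes about as many ballots as checking one, for every satisfiable monotone axiom. For FJR and the guarantee of Equal Shares, this remains true at all accuracies. The choice of rule does matter: at the exact quota PAV and STV are nearly sample-optimal as they stand, while MES needs to be modified.

The main gap we leave is the dependence on $\eps$ in Theorem~\ref{thm:topup}, which is cubic, against a quadratic lower bound. We do not know whether some monotone axiom needs $k/\eps^3$ ballots. Our constants and logarithmic factors are not optimized. Finally, our algorithms for the core and for FJR enumerate exponentially many claims, and it would be useful to know on which domains they can be made efficient.

\begin{thebibliography}{99}\small
\bibitem[Aziz et~al.(2017)]{aziz17} H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh. Justified representation in approval-based committee voting. \emph{Social Choice and Welfare}, 48(2), 2017.
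\bibitem[Aziz et~al.(2018)]{aziz18} H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and P.~Skowron. On the complexity of extended and proportional justified representation. \emph{AAAI}, 2018.
\bibitem[Bassily et~al.(2016)]{bassily16} R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman. Algorithmic stability for adaptive data analysis. \emph{STOC}, 2016.
\bibitem[Becker et~al.(2026)]{becker26} P.~Becker, M.~Greger, and D.~Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
\bibitem[Brill and Peters(2023)]{brill23} M.~Brill and J.~Peters. Robust and verifiable proportionality axioms for multiwinner voting. \emph{EC}, 2023.
\bibitem[Brustle et~al.(2025)]{brustle25} J.~Brustle, S.~Fioravanti, T.~Ponitka, and J.~Vollen. The panel complexity of sortition: Is 12 angry men enough? Preprint, 2025.
\bibitem[Chen et~al.(2019)]{chen19} X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala. Proportionally fair clustering. \emph{ICML}, 2019.
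\bibitem[Cohen and Lyu(2023)]{cohen23} E.~Cohen and X.~Lyu. The target-charging technique for privacy accounting across interactive computations. arXiv:2302.11044, 2023.
\bibitem[Dummett(1984)]{dummett84} M.~Dummett. \emph{Voting Procedures}. Oxford University Press, 1984.
\bibitem[Dwork et~al.(2015)]{dwork15} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Preserving statistical validity in adaptive data analysis. \emph{STOC}, 2015.
\bibitem[Gupta et~al.(2010)]{gupta10} A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth, and K.~Talwar. Differentially private combinatorial optimization. \emph{SODA}, 2010.
\bibitem[Halpern et~al.(2023)]{halpern23} D.~Halpern, G.~Kehne, A.~D. Procaccia, J.~Tucker-Foltz, and M.~W\"uthrich. Representation with incomplete votes. \emph{AAAI}, 2023.
\bibitem[Jiang et~al.(2020)]{jiang20} Z.~Jiang, K.~Munagala, and K.~Wang. Approximately stable committee selection. \emph{STOC}, 2020.
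\bibitem[Kaplan et~al.(2021)]{kaplan21} H.~Kaplan, Y.~Mansour, and U.~Stemmer. The sparse vector technique, revisited. \emph{COLT}, 2021.
\bibitem[Kehne(2026)]{kehne26} G.~Kehne. Proportionality from sampled approvals. arXiv:2606.10446, 2026.
\bibitem[Kehne et~al.(2025)]{kehne25} G.~Kehne, U.~Schmidt-Kraepelin, and K.~Sornat. Robust committee voting, or the other side of representation. arXiv:2506.18643, 2025.
\bibitem[Peters and Skowron(2020)]{peters20} D.~Peters and P.~Skowron. Proportionality and the limits of welfarism. \emph{EC}, 2020.
\bibitem[Peters et~al.(2021)]{peters21} D.~Peters, G.~Pierczy\'nski, and P.~Skowron. Proportional participatory budgeting with additive utilities. \emph{NeurIPS}, 2021.
\bibitem[Schapire(1990)]{schapire90} R.~E. Schapire. The strength of weak learnability. \emph{Machine Learning}, 5(2), 1990.
\bibitem[Schapire et~al.(1998)]{schapire98} R.~E. Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee. Boosting the margin: A new explanation for the effectiveness of voting methods. \emph{Annals of Statistics}, 26(5), 1998.
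\bibitem[Song and Nguyen(2026)]{song26} H.~Song and T.~Nguyen. Ordinal Lindahl equilibrium for voting. arXiv:2603.04312, 2026.
\bibitem[Tideman(1995)]{tideman95} N.~Tideman. The single transferable vote. \emph{Journal of Economic Perspectives}, 9(1), 1995.
\end{thebibliography}

\end{document}
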